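\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Progression-free sets in $\Z_4^n$ for $n\le 5$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest size $r_3(\Z_4^n)$ of a subset of $\Z_4^n$ with no three
distinct elements in arithmetic progression. Elsholtz and Pach showed that
$r_3(\Z_4^n)=2,6,16,42,124$ for $n=1,\dots,5$, the last value by a long case
analysis. We give a short, self-contained proof of their theorem. In dimension
$5$ it rests on a dimension count for quadratic polynomials over $\F_2$ and one
double count over hyperplanes.
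\end{abstract}

\section{Introduction}

Progression-free sets in $\Z_3^n$ and $\Z_4^n$ have been studied intensively.
Call a subset of $\Z_4^n$ \emph{3AP-free} if it has no three distinct elements
$u,v,w$ with $u+w=2v$, and let $r_3(\Z_4^n)$ be the largest size of such a set.
Sanders \cite{Sanders} proved that $r_3(\Z_4^n)=o(4^n/n)$. Croot, Lev and Pach
\cite{CLP} obtained an exponential saving by the polynomial method, which
Ellenberg and Gijswijt \cite{EG} then carried over to $\Z_3^n$. Together with a
construction of Elsholtz and Pach \cite{EP}, this gives
\[
3^n/\sqrt n\ll r_3(\Z_4^n)\le 3.62^n .
\]

Exact values are scarce. According to \cite{EP}, the value $r_3(\Z_4^3)=16$
quoted in \cite{Sanders} was computed by Sisask, and $r_3(\Z_4^4)=42$ was found
by Newcombe. Elsholtz and Pach settled all dimensions up to $5$; see also
\cite[Section 4.5]{Pach}. Their argument for $n=5$ has ten steps. It classifies
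certain subsets of $\F_2^5$ with small sumset, eliminates the exceptional types
one at a time, and ends by analysing configurations of affine $3$-subspaces in
several layers of subcases. We are not aware of a different proof. The purpose
of this note is to give one that avoids this analysis. The other results of
\cite{EP}, on asymptotic bounds and on longer progressions, are not treated here.

The note is arranged as follows. Sections~\ref{sec:notation}
and~\ref{sec:results} contain the notation, the theorem and an outline of the
method. Section~\ref{sec:reform} translates the problem to $\F_2^n$, and
Section~\ref{sec:constr} gives the lower bounds. The upper bounds are proved in
Section~\ref{sec:small} for $n\le4$ and in Section~\ref{sec:five} for $n=5$.

\section{Notation}\label{sec:notation}

A \emph{$d$-flat} in $\F_2^n$ is a coset of a $d$-dimensional linear subspace,
and a \emph{hyperplane} is an $(n-1)$-flat. The \emph{weight} $|x|$ of a vector
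is its number of nonzero coordinates, and the \emph{distance} of $x$ and $y$ is
$|x+y|$. We write $A+A=\{a+a':a,a'\in A\}$. This set does not change when
$A\subseteq\F_2^n$ is translated.

\section{Results and methods}\label{sec:results}

\begin{theorem}[{Elsholtz and Pach \cite[Theorem 3.1]{EP}}]\label{main}
We have
\[
r_3(\Z_4^1)=2,\quad r_3(\Z_4^2)=6,\quad r_3(\Z_4^3)=16,\quad
r_3(\Z_4^4)=42,\quad r_3(\Z_4^5)=124 .
\]
\end{theorem}

As in \cite{EP}, we view a subset of $\Z_4^n$ as a system of sets
$A(x)\subseteq\F_2^n$, one for each residue class $x$ modulo $2$. The upper
bounds then come from three arguments.

\begin{enumerate}
\item[1)] One lemma deals with all systems containing a set of more than
$2^{n-2}$ points, for all $2\le n\le5$. It examines the nonempty classes rather
than the large set, so no classification of sumsets is needed.
\item[2)] For $n=5$, the indicator function of a $3$-flat is a quadratic
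polynomial. Comparing dimensions and supports of spaces of such polynomials
leaves only one situation, in which exactly $16$ classes are nonempty.
\item[3)] In that situation a double count shows that the nonempty classes
are, in suitable coordinates, the vectors of weight at least $3$. This is the
pattern of the known extremal example.
\end{enumerate}

Several ingredients are borrowed. The reformulation (compare also
\cite{Sanders}), the construction, the count of triples for $n=4$, and the idea
of finding subspaces inside $A(x)+A(x)$ are from \cite{EP}. That paper also uses
linear independence to bound systems consisting of subspaces, and the use of
polynomials for this problem goes back to \cite{CLP}. The proof of
Lemma~\ref{large} contains a small case of a theorem of Davydov and Tombak
\cite{DT} on binary caps. Lemma~\ref{support} is a special case of Wei's results
\cite{Wei} on generalized Hamming weights of Reed--Muller codes. Everything we
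use is proved below, and no computer calculation is involved.

\section{Subset reformulation}\label{sec:reform}

For a system of sets $A(x)\subseteq\F_2^n$, indexed by $x\in\F_2^n$, put
\[
B=\{x:A(x)\ne\emptyset\},\qquad Z=\F_2^n\setminus B,\qquad \ell=|Z|,\qquad
S=\sum_x|A(x)| .
\]
We call the system \emph{admissible} if
\[
x+a+a'\in Z\quad\text{whenever $a,a'\in A(x)$ and $a\neq a'$.}\tag{$*$}
\]
Admissibility is preserved by an affine change of coordinates in the index $x$,
if its linear part is applied to the sets $A(x)$.

\begin{lemma}[\cite{EP}]\label{reform}
The maximum of $S$ over all admissible systems in $\F_2^n$ is $r_3(\Z_4^n)$.
\end{lemma}

\begin{proof}
Represent vectors of $\F_2^n$ by $0$--$1$ vectors. Each element of $\Z_4^n$ is
uniquely of the form $x+2a$ with $x,a\in\F_2^n$. So subsets $X\subseteq\Z_4^n$
correspond to systems via $A(x)=\{a:x+2a\in X\}$, and $|X|=S$. The elements
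$u=x+2a$, $v=y+2b$, $w=x'+2a'$ satisfy $u+w=2v$ exactly when $x'=x$ and
$y=x+a+a'$ in $\F_2^n$. In that case they are distinct exactly when $a\ne a'$.
Hence $X$ is 3AP-free if and only if $(*)$ holds.
\end{proof}

\section{Construction}\label{sec:constr}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
We recall the construction of \cite{EP}, which parallels one of Chv\'atal
\cite{Chvatal}. Fix $t\ge0$ and let $A(x)=\emptyset$ for $|x|\le t$. If
$|x|=t+j$ with $j\ge1$, let $A(x)$ consist of vectors that vanish wherever $x$
does and have pairwise distances at least $j$. For distinct $a,a'\in A(x)$ we
have $|x+a+a'|=|x|-|a+a'|\le t$, so the system is admissible.

For $j=1$ take all $2^{t+1}$ available vectors, and for $j=2$ take the
$2^{t+1}$ of even weight. We need $j=3$ only twice: for $n=4$ take
$\{0000,1111\}$, and for $n=5$ take $\{00000,11100,00111,11011\}$. The totals are
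\[
\begin{array}{c|ccccc}
n&1&2&3&4&5\\ \hline
t&0&0&1&1&2\\
S&2&2\cdot2+2&3\cdot4+4&6\cdot4+4\cdot4+2&10\cdot8+5\cdot8+4
\end{array}
\]
that is, $2$, $6$, $16$, $42$ and $124$.
\end{proof}

\section{3AP-free subsets of $\Z_4^n$ for $n\le4$}\label{sec:small}

We first bound the systems that contain a large set. The lemma will also be
used for $n=5$.

\begin{lemma}\label{large}
Let $2\le n\le5$, and suppose that some set of an admissible system has more
than $2^{n-2}$ points. Then either
\[
S\le2^{n-1}+2r_3(\Z_4^{n-1}),
\]
or $n\ge4$ and $S\le m(m+1)$, where $m=5\cdot2^{n-4}$.
\end{lemma}

\begin{proof}
Let $A=A(x)$ be a largest set of the system and put $C=(x+B)\setminus\{0\}$.
By $(*)$ we have $(A+A)\cap C=\emptyset$. If $C=\emptyset$, then $S\le2^n$, and
the first bound holds because trivially $r_3(\Z_4^{n-1})\ge2^{n-1}$. So let
$C\ne\emptyset$. For $c\in C$ the sets $A$ and $A+c$ are disjoint, whence
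$|A|\le2^{n-1}$. If $c,c',c+c'$ were all in $C$, then $A$, $A+c$, $A+c'$,
$A+c+c'$ would be pairwise disjoint, contrary to $|A|>2^{n-2}$. Thus also
$(C+C)\cap C=\emptyset$.

\smallskip\noindent
{\bf Case 1: no subset of $C$ of odd size has sum $0$.}
Choose a basis of the span of $C$ from $C$. Every element of $C$ is a sum of an
odd number of basis vectors, so some linear functional equals $1$ on all of
$C$. Hence $B\setminus\{x\}$ lies in a hyperplane $y+U$, where $U$ is a linear
subspace of dimension $n-1$. Write $\F_2^n=U\cup(U+e)$. The two systems
\[
A(y+u)\cap U\qquad\text{and}\qquad (A(y+u)+e)\cap U\qquad(u\in U)
\]
are admissible in $U$. Therefore $S\le|A|+2r_3(\Z_4^{n-1})$, which gives the
first bound.

\smallskip\noindent
{\bf Case 2: some subset of $C$ of odd size has sum $0$.}
Take a smallest one, $\{c_1,\dots,c_s\}$. No nonempty proper subset of it has
sum $0$, since that subset or its complement would have odd size. So
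$s\le n+1\le6$. As $s\ne1,3$, we get $s=5$ and $n\ge4$. The $c_i$ span a
$4$-dimensional space $U$, whose nonzero elements are the five vectors $c_i$ and
the ten vectors $c_i+c_j$ with $i<j$.

We claim that a set $D$ with $(D+D)\cap C=\emptyset$ has at most $5$ points in
each coset of $U$. After a translation we may assume that the coset is $U$ and
that $0\in D$. The other points of $D\cap U$ have the form $c_i+c_j$. No two of
their index pairs $\{i,j\}$ are disjoint, because the two points would then add
up to the fifth vector $c_h\in C$. Pairwise intersecting pairs from a $5$-set
form a star or a triangle, so there are at most four of them. This proves the
claim.

Taking $D=A$ and $D=C$ gives $|A|\le m$ and $|C|\le m$. Hence
$S\le|A|\,|B|\le m(m+1)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main} for $n\le4$]
For $n=1$, a set $A(x)$ of size $2$ forces the other set to be empty, so
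$S\le2$. For $n=2,3,4$ in turn, Lemma~\ref{large} gives $S\le6$, $16$, $40$ if
some set has more than $2^{n-2}$ points. Otherwise $S\le2^n\cdot2^{n-2}$, which
suffices for $n=2$ and $n=3$.

It remains to treat $n=4$ when all sets have at most $4$ points. If $\ell\ge6$,
then $S\le10\cdot4=40$, so let $\ell\le5$. If $A(x)$ contains three distinct
points $a,b,c$, then $x+a+b$, $x+a+c$, $x+b+c$ are three distinct points of $Z$
with sum $x$. So at most $\binom\ell3$ sets have more than two points, and
\[
S\le2(16-\ell)+2\binom\ell3\le42 .\qedhere
\]
\end{proof}

\section{Proof of $r_3(\Z_4^5)=124$}\label{sec:five}

Let $Q$ be the space of functions $\F_2^5\to\F_2$ given by polynomials of degree
at most $2$. It has dimension $1+5+10=16$. We need three standard facts.

\begin{enumerate}
\item[(Q1)] The indicator function of a $3$-flat lies in $Q$. Indeed, it is a
product of two affine functions.
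\item[(Q2)] Every $f\in Q$ has sum $0$ over every $3$-flat. Indeed, in
coordinates on the flat, each monomial of $f$ omits one of the three variables.
\item[(Q3)] A nonzero $f\in Q$ is nonzero at $8$ or more points. Indeed, write
$f$ as a multilinear polynomial and pick a monomial of top degree. It survives
each of the $8$ ways of fixing three given variables that do not occur in it.
\end{enumerate}

For a subspace $W\le Q$, let $\supp W$ be the set of points at which some
member of $W$ is nonzero.

\begin{lemma}\label{support}
If $W\le Q$ has dimension $d\ge1$, then $|\supp W|-d\ge7$. This improves to
$10$ if $d\ge2$, and to $11$ if $d\ge3$.
\end{lemma}

\begin{proof}
At each point of $\supp W$ exactly $2^{d-1}$ members of $W$ are nonzero. By
(Q3), $2^{d-1}|\supp W|\ge8(2^d-1)$. For $d=1,2,3$ this gives
$|\supp W|\ge8,12,14$, as required. For $d>3$ use induction: passing to the
members of $W$ that vanish at one point of $\supp W$ lowers the dimension by $1$
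and the size of the support by at least $1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} for $n=5$]
Consider an admissible system in $\F_2^5$. If some set has more than $8$ points,
then Lemma~\ref{large} gives $S\le\max(16+2\cdot42,\,110)=110$. So assume that
$|A(x)|\le8$ for all $x$. If $\ell\ge17$, then $S\le15\cdot8=120$. If $\ell=0$,
then $(*)$ forces all sets to be singletons and $S=32$. So assume also that
$1\le\ell\le16$.

Let $K$ be the set of those $x\in B$ for which there is a $3$-flat $F_x$ with
\[
F_x\cap B=\{x\}.
\]
Fix one such flat for each $x\in K$, and put $k=|K|$.

\medskip\noindent
{\bf Step 1.} \emph{We have}
\begin{equation}\label{Sbound}
S\le w(32-\ell)+(8-w)k,\qquad\text{where }
w=\begin{cases}4&\text{if }\ell\le9,\\ 5&\text{if }10\le\ell\le14,\\
6&\text{if }\ell\ge15.\end{cases}
\end{equation}

It suffices to show that $|A(x)|\le w$ for $x\in B\setminus K$. Let $A=A(x)$
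have at least $5$ points, and suppose that it is affinely dependent. A minimal
dependent subset $P\subseteq A$ has sum $0$ and an even number of points, at
most $7$. So $|P|$ is $4$ or $6$. Translate $A$ so that $0\in P$.
\begin{itemize}
\item If $|P|=4$, then $P$ is a linear subspace, and $A+A$ contains
$P\cup(a+P)$ for any $a\in A\setminus P$.
\item If $|P|=6$, then $P=\{0,a_1,a_2,a_3,a_4,a_1+a_2+a_3+a_4\}$ with linearly
independent $a_i$, and $A+A$ contains the span of $a_1,a_2,a_3$.
\end{itemize}
In both cases $A+A$ contains a $3$-dimensional subspace $U$. By $(*)$ we get
$(x+U)\cap B=\{x\}$, contrary to $x\notin K$. Hence $A$ is affinely independent.
So $|A|\le6$, and the sums of two distinct elements of $A$ are all different,
whence $\ell\ge\binom{|A|}2$ by $(*)$. Thus $|A|\le w$.

\medskip\noindent
{\bf Step 2.} \emph{We have $S\le124$, unless $\ell=16$ and $k\ge15$.}

We apply Lemma~\ref{support} to two spaces. First let $W$ be spanned by the
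indicator functions of the flats $F_x$, $x\in K$. These are linearly independent,
as their restrictions to $B$ show, and $\supp W\subseteq Z\cup K$. Hence
$|\supp W|-\dim W\le\ell$. So $k\ge1,2,3$ implies $\ell\ge7,10,11$, respectively.

Next let $W'$ consist of the members of $Q$ that vanish on $Z$, so that
$\dim W'\ge16-\ell$. Since $F_x\setminus\{x\}\subseteq Z$, (Q2) shows that they
also vanish on $K$. Hence
\[
|\supp W'|-\dim W'\le(32-\ell-k)-(16-\ell)=16-k .
\]
So $k\le9$ if $\ell\le15$, and $k\le6$ if $\ell\le14$.

Substituting these bounds in \eqref{Sbound} gives the first five columns below.
The last column is the case $\ell=16$, $k\le14$.
\[
\begin{array}{c|ccccc|c}
\ell&1\text{--}6&7\text{--}9&10&11\text{--}14&15&16\\ \hline
w&4&4&5&5&6&6\\
k\le&0&1&2&6&9&14\\
S\le&124&104&116&123&120&124
\end{array}
\]
From now on $|B|=\ell=16$ and $k\ge15$.

\medskip\noindent
{\bf Step 3.} \emph{At least five hyperplanes meet $B$ in exactly five points.}

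Consider the restriction map $Q\to\F_2^B$. Its image contains the constant $1$
and the indicator function of each point of $K$. As $|B\setminus K|\le1$, the map
is surjective. Both spaces have dimension $16$, so it is also injective. By (Q1),
\begin{equation}\label{unique}
\text{every $3$-flat meets $B$, and is determined by its intersection with $B$.}
\end{equation}

Let $H$ be a hyperplane. Then $B\cap H$ affinely spans $H$. Otherwise it would
lie in a $3$-flat inside $H$, whose complement in $H$ would be a $3$-flat missing
$B$. Thus $|B\cap H|\ge5$. Call $H$ \emph{thin} if equality holds. Then $B\cap H$
is an affine basis of $H$. For $x\in B\cap H$, the complement in $H$ of the flat
spanned by the other four points is a $3$-flat meeting $B$ only in $x$. By
\eqref{unique},
\begin{equation}\label{thin}
\text{if $H$ is thin and $x\in B\cap H$, then $x\in K$ and $F_x\subseteq H$.}
\end{equation}

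For every hyperplane $H$ put
\[
t(H)=8-|B\cap H|,\qquad N(H)=|\{x\in K:F_x\subseteq H\}| .
\]
The three hyperplanes containing a flat $F_x$ cover $x$ three times and each of
the other $15$ points of $B$ once. Hence
\begin{equation}\label{six}
\sum_{H\supseteq F_x}t(H)=24-18=6\qquad(x\in K).
\end{equation}
There are $62$ hyperplanes. Each point lies in $31$ of them and each pair of
points in $15$. So $\sum_H|B\cap H|=496$ and
$\sum_H|B\cap H|^2=496+16\cdot15\cdot15=4096$, which gives $\sum_Ht(H)^2=128$.
Complementary hyperplanes have opposite values of $t$, so
\begin{equation}\label{squares}
\sum_{t(H)>0}t(H)^2=64 .
\end{equation}

We claim that $N(H)\le t(H)$ if $t(H)\in\{1,2\}$. If $H$ contains two flats
$F_x,F_y$, then the rest of $B\cap H$ lies in $R=H\setminus(F_x\cup F_y)$, which
is a $2$-flat or empty. So $|B\cap H|\le6$. If $H$ contains a third flat $F_z$,
then $z\in R$. As $F_z$ has codimension $1$ in $H$, it contains a second point of
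$R$, which is not in $B$. So $|B\cap H|\le5$, and the claim follows.

The only other positive value of $t(H)$ is $3$, attained when $H$ is thin, and
then $N(H)t(H)=15=t(H)^2+6$. If $h$ is the number of thin hyperplanes, then
\eqref{six} and \eqref{squares} yield
\[
90\le6k=\sum_HN(H)t(H)\le64+6h .
\]
Therefore $h\ge5$.

\medskip\noindent
{\bf Step 4.} \emph{In suitable affine coordinates $B=\{x:|x|\ge3\}$, and
$S\le124$.}

Let $H_1,\dots,H_5$ be distinct thin hyperplanes. No two are complementary, as
$|B|=16$. So for $i\ne j$ the set $H_i\cap H_j$ is a $3$-flat, and by
\eqref{unique} it contains some $x\in B$. By \eqref{thin} it equals $F_x$, so $x$
is its only point in $B$. No third thin hyperplane contains $x$, since otherwise
the sum in \eqref{six} would be $9$.

Thus each of the ten pairs $H_i,H_j$ has exactly one common point in $B$, and
these ten points are distinct. Each $H_i$ contains four of them and one further
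point of $B$, which lies in no other $H_j$. The sixteenth point of $B$ lies in no
$H_i$.

Let $\lambda_i$ be the affine function with zero set $H_i$. We have shown that
the affine map $(\lambda_1,\dots,\lambda_5)\colon\F_2^5\to\F_2^5$ sends $B$ onto
the set of vectors of weight at least $3$. These vectors affinely span $\F_2^5$,
so the map is bijective, and we may take the $\lambda_i$ as coordinates.

Now let $p=11111\in B$. By $(*)$, distinct elements of $A(p)$ have distance at
least $3$. Translate $A(p)$ so that it contains $0$. Each of its other elements
then has at most two zero coordinates. The sets of zero coordinates of two such
elements have symmetric difference of size at least $3$, so they are disjoint and
not both of size at most $1$. Hence at most two of these sets have size $2$, and
at most one is smaller. This gives $|A(p)|\le4$, and finally
\[
S\le15\cdot8+4=124 .\qedhere
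\]
\end{proof}

\end{document}
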